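# BILINEAR EQUATIONS AND NON-EIGENVALUE MATRIX MODELS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

All polynomial differential equations are found for the partition functions $Z_N$ of the model of $d$ Hermitian or unitary matrices with generic single-trace action. Although the model does not reduce to eigenvalues, it satisfies bilinear identities, which express a product of correlators at sizes $M$ and $N$ as one correlator at size $M+N$. These identities, the Ward identities and the trace identities generate every other equation. Among the sizes $N\ge k$, an equation that does not follow from the linear ones must have degree at least $(d-1)k$ in the couplings, and this bound is attained. In particular, nontrivial Hirota equations with constant coefficients exist only for $d=1$.

**CONTENT**

1. Introduction
2. Ward identities for the generic multimatrix model
3. Bilinear identities
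4. Completeness of the system
5. Hirota equations versus non-eigenvalue models
6. Conclusion
7. References

## 1. Introduction

Partition functions of eigenvalue models obey equations of two kinds: linear Ward identities and bilinear Hirota equations. For the Hermitian 1-matrix model these are the Virasoro constraints and the Toda-chain hierarchy [2]. Morozov's review [1] develops this picture for the 2-matrix, conformal and Kontsevich models as well.

The bilinear equations of [1] come from determinant formulas, which require the angular variables to be integrated out. This method does not reach the 2-matrix model with all mixed traces, the closed chain, the Kazakov–Migdal model or Wilson's lattice gauge theory. The review expects such models to be integrable in a wider sense and points to localization as a possible tool. Finding quadratic equations for them was still listed as a task in [3]. Here we construct such equations and show that, for generic couplings, nothing else remains to be found.

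Let $V_N$ be the manifold of tuples $X=(X_1,\dots,X_d)$ of $N\times N$ matrices, of which the first $a$ are Hermitian and the rest unitary ($0\le a\le d$). Fix any $n\ge1$ and any even $L\ge n^2$. Let $w_1=1,w_2,\dots,w_m$ be self-adjoint noncommutative polynomials with the same span as the words of length at most $L$, where inverses of the unitary letters are allowed. For $N\le n$ put
$$
f_i={\rm Tr}\,w_i(X),\qquad S_t=\sum_{i=1}^m t_if_i,\qquad \langle g\rangle_N=\int_{V_N}g\,e^{S_t}dX,\qquad Z_N\{t\}=\langle1\rangle_N. \tag{1.1}
$$
On unitary matrices $dX$ is the Haar measure. On Hermitian matrices it is the Lebesgue measure in the diagonal entries and in the real and imaginary parts of the entries above the diagonal. The real couplings range over a nonempty open set on which $S_t\le C-\epsilon\sum_{c\le a}{\rm Tr}X_c^L$ with $\epsilon>0$.

The models named above, with polynomial potentials on a finite connected graph, correspond to special values of $t$ once the gauge is fixed on a spanning tree.

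By an *equation* we mean a polynomial in $t$, the $Z_N$ and their derivatives that vanishes identically in $t$. Its *degree* is its degree in $t$. The *weight* of a monomial is the sum of the sizes of its $Z$-factors. We consider equations of weight at most $n$, which is no restriction since $n$ is arbitrary. An equation *follows from* others if it lies in the differential ideal they generate.

The obvious equations are linear. They are the trace (Cayley–Hamilton) identities and the Ward identities, recalled in section 2. We prove three statements.

**A. Bilinear identities.** *Let $M+N\le n$, and let $g,g'$ be invariant polynomials on $V_M,V_N$. There is an invariant polynomial $g*g'$ on $V_{M+N}$, depending polynomially on $t$ with degree at most $dMN$, such that*
$$
\langle g\rangle_M\,\langle g'\rangle_N=\langle g*g'\rangle_{M+N}. \tag{1.2}
$$
*For Hermitian matrices it is given by the determinant formula (3.3).*

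**B. Completeness.** *Every linear equation follows from the trace and Ward identities. Every equation follows from these together with (1.2).*

**C. The lowest degree.** *Let $k\ge1$. An equation that contains only $Z_N$ with $N\ge k$ and has degree less than $(d-1)k$ follows from the linear equations. If $n\ge2k+1$, there is an equation of degree $(d-1)k$, bilinear in $Z_{k+1}$ and $Z_k$, that does not follow from them.*

Correlators are derivatives of partition functions, so the case $g=g'=1$ of (1.2) has the form
$$
Z_MZ_N={\cal D}_{M,N}(t,\partial_t)\,Z_{M+N}
$$
with a linear differential operator ${\cal D}_{M,N}$. Eliminating the smaller sizes from (1.2) gives closed quadratic equations for the single function $Z_{M+N}$:
$$
\langle g*g'\rangle\,\langle h*h'\rangle=\langle g*h'\rangle\,\langle h*g'\rangle. \tag{1.3}
$$

The closest earlier results are the following. Eynard [4] identified the solutions of the loop equations at fixed potentials with contour integrals, for the 1-matrix model, the conventional 2-matrix model and the open chain. That work concerns eigenvalue models and linear equations. Hirota-type equations are known for certain tensor models through a decomposition into 1-matrix models [5]. Several non-eigenvalue models have algebraic resolvents in the planar limit (see [6] and references there). Products and coproducts that connect different matrix sizes exist at the level of cohomology, in cohomological Hall algebras [7]. Identity (1.2) is related to them in spirit, but it concerns the integrals themselves. We know of no earlier form of A, B or C for generic multimatrix models.

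The tools are classical. Statement A uses equivariant localization [8], in the manner of the Parisi–Sourlas reduction [9]. Statements B and C use the invariant theory of matrices [10, 11], Schwarz's theorem on smooth invariants [12] and Bernstein's inequality [13].

## 2. Ward identities for the generic multimatrix model

### 2.1. Trace identities

The complexification of $V_N$ is $V_N^{\mathbb C}={\rm Mat}_N^a\times GL_N^{d-a}$. Let ${\cal O}_N$ be its ring of regular functions invariant under simultaneous conjugation. We use the following facts [10, 11].

- The ring ${\cal O}_N$ is generated by traces of words of length at most $N^2$, and hence by the $f_i$.
- Invariant regular vector fields are ${\cal O}_N$-combinations of the fields $\delta X_c=w(X)$, with $w$ a word of length less than $N^2$.
- An orbit in $V_N^{\mathbb C}$ is closed exactly when $X$ is a direct sum of irreducible tuples. Every point of $V_N$ is an orthogonal direct sum of this kind.
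- The map $f=(f_1,\dots,f_m):V_N\to{\mathbb R}^m$ is proper, and its fibres are single $U(N)$-orbits.

The *trace identities* are the equations $P(\partial_t)Z_N=0$, where $P$ is a polynomial with $P(f)=0$ on $V_N$. Modulo these, a linear differential expression in $Z_N$ is the same thing as an insertion $p\in{\cal O}_N[t]$. The Weyl algebra acts on insertions by multiplication by $t_i$ and by
$$
\partial_i\cdot p=\frac{\partial p}{\partial t_i}+f_ip. \tag{2.1}
$$

### 2.2. Ward identities

Let $\xi$ be an invariant regular vector field, polynomial in $t$. Integration by parts gives the *Ward identity*
$$
\langle W(\xi)\rangle_N=0,\qquad W(\xi)={\rm div}\,\xi+\xi S_t. \tag{2.2}
$$
Since $\partial_i\cdot W(\xi)=W(\partial\xi/\partial t_i+f_i\xi)$, all these identities follow from the finitely many with $\delta X_c=w(X)$. For one Hermitian matrix they are the Virasoro constraints.

### 2.3. Products of partition functions

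Let $\lambda=(\lambda_1,\dots,\lambda_\ell)$ be a list of sizes with sum $N\le n$. Write $V_\lambda=\prod V_{\lambda_i}\subset V_N$ for the block-diagonal tuples, and put
$$
K_\lambda=\prod U(\lambda_i),\qquad G_\lambda=\prod GL_{\lambda_i},\qquad {\cal O}_\lambda=\bigotimes{\cal O}_{\lambda_i}.
$$
Traces add over blocks. A product of correlators is therefore an integral $\langle p\rangle_\lambda=\int_{V_\lambda}p\,e^{S_t}dX$. Modulo trace identities, any equation has the form
$$
\sum_\lambda\langle p_\lambda\rangle_\lambda=0,\qquad p_\lambda\in{\cal O}_\lambda[t]. \tag{2.3}
$$
Here $\lambda$ runs over partitions, and $p_\lambda$ is symmetric under permutations of blocks of equal size.

Let ${\cal W}_\lambda\subset{\cal O}_\lambda[t]$ be the space of all $W(\xi)$ with $\xi$ a $G_\lambda$-invariant field on $V_\lambda^{\mathbb C}$. Such a field is a sum of invariant fields on single blocks, multiplied by invariants of the other blocks. Hence *(2.3) follows from the trace and Ward identities if and only if $p_\lambda\in{\cal W}_\lambda$ for every $\lambda$.*

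We also need that ${\cal O}_\lambda$ is a finite module over ${\mathbb C}[f]$. The trace of $w(X)$ over the $i$-th block is a sum of $\lambda_i$ of the eigenvalues $x_1,\dots,x_N$ of $w(X)$. It is thus a root of the monic polynomial $\prod_{|I|=\lambda_i}(u-\sum_{j\in I}x_j)$, whose coefficients lie in ${\cal O}_N$. Finitely many such traces generate ${\cal O}_\lambda$.

## 3. Bilinear identities

### 3.1. The simplest example

Take two Hermitian matrices and
$$
S=-\tfrac12{\rm Tr}(A^2+B^2)+\eta\,{\rm Tr}[A,B]^2,\qquad \eta\ge0.
$$
Then $Z_1=2\pi$. At size 2, expand in Pauli matrices: $A=a_0+{\bf a}\cdot\boldsymbol\sigma$, $B=b_0+{\bf b}\cdot\boldsymbol\sigma$. The action becomes $-a_0^2-b_0^2-{\bf a}^2-{\bf b}^2-8\eta|{\bf a}\times{\bf b}|^2$.

Integration over ${\bf b}$ produces the factor $\pi^{3/2}/(1+8\eta{\bf a}^2)$. An insertion of $1+8\eta{\bf a}^2$ cancels the denominator and leaves a Gaussian integral. After symmetrizing in ${\bf a}$ and ${\bf b}$ we obtain
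$$
Z_1^2=\pi^{-2}\,\big\langle1+4\eta({\bf a}^2+{\bf b}^2)\big\rangle_2. \tag{3.1}
$$
We now show that such an insertion exists for every action and all sizes.

### 3.2. Determinant formula for Hermitian matrices

Let the circle ${\rm diag}(e^{i\theta}1_M,1_N)$ act on $V_{M+N}$ by conjugation, with generator $v$. Its fixed set is $F=V_M\times V_N$, of codimension $2\kappa$, where $\kappa=dMN$.

We use the localization formula [8] in the following form. Let $\alpha$ be a circle-invariant form of Schwartz class with $(d+\iota_v)\alpha=0$. Suppose its pullback to $F$ has only a top-degree component. Then
$$
\int_{V_{M+N}}\alpha=\pm(2\pi)^\kappa\int_F\alpha, \tag{3.2}
$$
with a sign that depends only on the orientations. The usual statement is for compact manifolds. It applies here because Schwartz forms extend smoothly when the vector space of the Hermitian variables is compactified to a sphere. The condition on the pullback ensures that only the constant term of the equivariant Euler class contributes.

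Suppose now that all matrices are Hermitian. Let $x$ denote the diagonal blocks, and let $z_1,\dots,z_\kappa$ be the entries of the upper off-diagonal blocks. By circle invariance, $S_t=\sum_{j\ge0}S^{(j)}$, where $S^{(j)}$ has degree $j$ in $z$ and degree $j$ in $\bar z$. We claim that
$$
\boxed{\ \langle g\rangle_M\langle g'\rangle_N=\frac1{\pi^{\kappa}}\int_{V_{M+N}}(g\otimes g')(x)\,\det_{p,q}\Big(-\frac{\partial^2\phi}{\partial z_p\,\partial\bar z_q}\Big)\,e^{S_t}dX,\qquad \phi=\sum_{j\ge1}\frac{S^{(j)}}{j}.\ } \tag{3.3}
$$

To prove this, put $\omega=\sum\phi_{p\bar q}\,dz_p\wedge d\bar z_q$. We have $v=i\sum(z_p\partial_p-\bar z_p\bar\partial_p)$ and
$$
\sum z_p\partial_p\phi=\sum\bar z_p\bar\partial_p\phi=S_t-S^{(0)}.
$$
If $d'$ denotes the differential in $z,\bar z$ only, it follows that $d'\omega=0$ and $\iota_v\omega=i\,d'S_t$. Let $dx$ be the volume form of $F$. Then
$$
\alpha=(g\otimes g')\,dx\wedge e^{S_t+i\omega}
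$$
is annihilated by $d+\iota_v$, because the factor $dx$ kills all derivatives in $x$. Formula (3.2) gives (3.3) up to a constant independent of the action. The Gaussian case $\phi=-|z|^2$ fixes this constant.

The insertion $g*g'$ is the $U(M+N)$-average of the polynomial multiplying $e^{S_t}$ in (3.3), including the factor $\pi^{-\kappa}$. The entries of the determinant are linear in $t$, so its degree is at most $\kappa$.

In the example of section 3.1, put ${\bf c}={\bf a}\times{\bf b}$. The determinant equals
$$
1+2\eta\,({\bf a}^2+{\bf b}^2+3a_3^2+3b_3^2)+16\eta^2({\bf c}^2-3c_3^2),
$$
and its average over rotations reproduces (3.1).

### 3.3. Models with unitary matrices

In general we construct $\alpha$ recursively. Let $\Omega$ be the circle-invariant regular forms on $V_{M+N}^{\mathbb C}$, and let $\Omega'$ be those whose pullback to $F^{\mathbb C}$ vanishes.

The variety $V_{M+N}^{\mathbb C}$ is a principal open subset of ${\rm Mat}_{M+N}^d$. On that vector space, $\iota_v$ is the Koszul differential of the off-diagonal coordinates. So pullback is a surjective quasi-isomorphism from $(\Omega,\iota_v)$ to the forms on $F^{\mathbb C}$ with zero differential. In particular, the complex $(\Omega',\iota_v)$ is exact, and the form $(g\otimes g')dx$ has a lift $\alpha_0\in\Omega$ with $\iota_v\alpha_0=0$.

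The operator $d_S=d+dS_t\wedge$ squares to zero and anticommutes with $\iota_v$ on $\Omega[t]$. We solve successively
$$
\iota_v\alpha_{j+1}=-d_S\alpha_j,\qquad j=0,\dots,\kappa-1. \tag{3.4}
$$
The right side lies in $\Omega'[t]$, since its form degree exceeds $\dim F$. It is killed by $\iota_v$ because of the previous step. Thus a solution $\alpha_{j+1}$ exists, of form degree $\dim F+2j+2$ and of degree at most $j+1$ in $t$.

The form $\alpha=e^{S_t}\sum_j\alpha_j$ satisfies the conditions of (3.2). Write $\alpha_\kappa=h\,dX$. The $U(M+N)$-average of $\pm(2\pi)^{-\kappa}h$ is the required $g*g'$. This proves **A**. The argument works at every $t$ for which $e^{S_t}$ is of Schwartz class.

## 4. Completeness of the system

We first turn an equation into a local statement near each orbit. Laplace's method then shows that its leading term in $t$ vanishes on solutions of the classical equations of motion. Finally, a dimension count passes from the classical equations to the Ward identities.

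### 4.1. From correlators to distributions

To $p=\sum_\beta p_\beta t^\beta\in{\cal O}_\lambda[t]$ we attach the distribution
$$
\mu_p(\varphi)=\sum_\beta\int_{V_\lambda}p_\beta(X)\,(\partial^\beta\varphi)(f(X))\,dX,\qquad\varphi\in C_c^\infty({\mathbb R}^m). \tag{4.1}
$$
Its Laplace transform is $\langle p\rangle_\lambda$. By uniqueness of the Laplace transform on an open set, (2.3) is equivalent to $\sum_\lambda\mu_{p_\lambda}=0$. Since $f_1={\rm Tr}\,1$, terms of different weights are supported in different hyperplanes. Each weight therefore gives a separate equation.

Fix $X_0\in V_\lambda$ and put $y_0=f(X_0)$. The fibre of $f$ over $y_0$ in $V_\lambda$ is a finite union of $K_\lambda$-orbits, one for each way of distributing the irreducible summands of $X_0$ among the blocks. By properness, the preimage of a small neighbourhood of $y_0$ is a disjoint union of small neighbourhoods of these orbits. Let $Y$ be the one containing $X_0$.

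Restricting the integral in (4.1) to $Y$ defines a germ of a distribution $\mu_{p,X_0}$ at $y_0$. The germ of $\mu_p$ is the sum of these germs over the orbits in the fibre. We call $p$ *null at $X_0$* if $\mu_{p,X_0}=0$.

Let ${\cal N}_\lambda$ be the space of insertions that are null at every point. It is a module over the Weyl algebra, because
$$
\mu_{t_ip}(\varphi)=\mu_p(\partial\varphi/\partial y_i),\qquad \mu_{\partial_i\cdot p}(\varphi)=\mu_p(y_i\varphi),
$$
and the same holds for each germ. Integration by parts over $Y$ shows that ${\cal W}_\lambda\subset{\cal N}_\lambda$. The relation to be established in this section is
$$
{\cal N}_\lambda={\cal W}_\lambda. \tag{4.2}
$$

### 4.2. Neighbourhood of an orbit

Let $\sigma_j$ be the distinct irreducible summands of $X_0$, of sizes $n_j$. Let $e_{ij}$ be the multiplicity of $\sigma_j$ in the $i$-th block, and put $e_j=\sum_ie_{ij}$. The stabilizer of $X_0$ in $U(N)$ is $H=\prod_jU(e_j)$.

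By the slice theorem, a neighbourhood of the $U(N)$-orbit in $V_N$ is $U(N)\times_HE$, where $E$ is the normal space. As an $H$-module, the tangent space of $V_N$ is $d$ copies of $\mathfrak u(N)$, while that of the orbit is $\mathfrak u(N)/\mathfrak h$. This gives the standard description [11]
$$
E\otimes{\mathbb C}=\bigoplus_{j,l}{\rm Hom}({\mathbb C}^{e_j},{\mathbb C}^{e_l})^{\oplus c_{jl}},\qquad c_{jl}=(d-1)n_jn_l+\delta_{jl}. \tag{4.3}
$$
The same formula holds at points of closed complex orbits. Write $E=E^H\oplus E'$, where $E'$ has no invariant vectors.

The submanifold $V_\lambda$ is the fixed set of the centre $T$ of $K_\lambda$, and $T\subset H$. Near the orbit $K_\lambda X_0$ it is therefore $K_\lambda\times_{H\cap K_\lambda}E^T$.

For an $H$-submodule $E_1\subset E$, the squared norm $|e_1|^2$ of the $E_1$-component is a smooth invariant function near the orbit. Schwarz's theorem [12] says that smooth invariants of a linear action of a compact group are smooth functions of the generating polynomial invariants. Since $V_N$ is a closed invariant submanifold of such a representation, we get
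$$
|e_1|^2=Q\circ f\quad\text{near the orbit, for some }Q\in C^\infty({\mathbb R}^m). \tag{4.4}
$$

### 4.3. Leading terms and equations of motion

*Let $p$ be null at $X_0$, with leading homogeneous part $p_r$ in $t$. Then $p_r(X_0,t)=0$ for every real $t$ with $dS_t(X_0)=0$.*

Take $E_1=E$ in (4.4), and put $\psi(y)=t\cdot y-cQ(y)$. For large $c$, the function $\psi\circ f$ on $V_\lambda$ has a local maximum along $K_\lambda X_0$, nondegenerate in the transverse directions. Let $t'=t-c\,Q'(y_0)$ be the gradient of $\psi$ at $y_0$.

Take $\varphi=\chi e^{s\psi}$, where $\chi\ge0$ has small support and equals 1 near $y_0$. As $s\to\infty$, the measure $(\varphi\circ f)dX$ on $Y$ concentrates on the orbit. Hence
$$
0=\frac{s^{-r}\mu_{p,X_0}(\varphi)}{\int_Y(\varphi\circ f)\,dX}\longrightarrow p_r(X_0,t').
$$
The limit is a polynomial in $c$ that vanishes for all large $c$. It therefore vanishes at $c=0$, as claimed.

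We shall also use a by-product of this construction. Let $C\subset V_\lambda^{\mathbb C}\times{\mathbb C}^m$ be the scheme defined by the equations of motion $dS_t(X)=0$. It contains $(X_0,t')$. On vectors of the form $(\dot X,\ \psi''(y_0)\,df(\dot X))$, the linearization of these equations equals the Hessian of $\psi\circ f$. The kernel of this Hessian is the tangent space of the orbit. Therefore
$$
\dim T_{(X_0,t')}C\le m+\dim G_\lambda X_0. \tag{4.5}
$$

### 4.4. The variety of classical solutions

Let $J\subset{\cal O}_\lambda[t]$ be the ideal of all $\xi S_t$ with $\xi$ invariant. Since $G_\lambda$ is reductive, $R={\cal O}_\lambda[t]/J$ is the ring of invariants of $C$. Its spectrum is a version of the logarithmic characteristic variety of singularity theory [14]. We show the following.

*Every irreducible component of ${\rm Spec}\,R$ has dimension $m$ and is generically reduced. The points with $X\in V_\lambda$ and real $t$ are Zariski dense in each component.*

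Points of ${\rm Spec}\,R$ are closed orbits in $C$, so each has one of finitely many types $\tau=(n_j,e_{ij})$. For a given type, let $B_\tau\subset\prod_jV_{n_j}^{\mathbb C}$ be the open set of pairwise non-isomorphic irreducible tuples $\sigma=(\sigma_j)$.

The gradient of $S_t$ is given by noncommutative polynomials in $X$. A direct sum is thus critical exactly when each summand is critical. So the points of type $\tau$ form the image of
$$
P_\tau=\{(\sigma,t)\in B_\tau\times{\mathbb C}^m:\ dS_t(\sigma_j)=0\text{ for all }j\}.
$$

**Dimension.** For fixed $\sigma$, the equations on $t$ are linear. Their rank is the rank of $df$ at the point $X'=\bigoplus_j\sigma_j$, which has size at most $n$.

At a point of a closed orbit, the differentials of invariants fill the stabilizer-invariant part of the conormal space. Indeed, if $I$ is the ideal of the orbit, reductivity makes $I\to I/I^2$ surjective on invariants. By (4.3) the rank is therefore $\sum_jc_{jj}$, whatever $\sigma$ is. So $P_\tau$ is a vector bundle over the irreducible variety $B_\tau$, and
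$$
\dim P_\tau=\sum_jd\,n_j^2+m-\sum_jc_{jj}=m+\sum_j(n_j^2-1).
$$
By the Jordan–Hölder theorem, the fibres of $P_\tau\to{\rm Spec}\,R$ are finite unions of free orbits of $\prod PGL_{n_j}$. The closure $\Lambda_\tau$ of the image is thus irreducible of dimension $m$. These closures are the components.

**Real points.** The set $\prod V_{n_j}$ is Zariski dense in its complexification, and over it the linear equations on $t$ are real. So real points are dense in $P_\tau$ and in $\Lambda_\tau$.

**Reducedness.** Take a real $X_0$ of type $\tau$ and the point $(X_0,t')$ of section 4.3. It lies in the irreducible subset $G_\lambda\cdot P_\tau$ of $C$, which has dimension $m+\dim G_\lambda X_0$. By (4.5), $C$ is smooth there.

The non-reduced locus of $C$ is closed, is invariant, and misses this closed orbit. Its image in ${\rm Spec}\,R$ is therefore a closed set that does not contain $\Lambda_\tau$. Outside this image $R$ is reduced. This completes the proof.

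### 4.5. From equations of motion to Ward identities

Filter ${\cal O}_\lambda[t]$ and the Weyl algebra by degree in $t$. The associated graded algebra is ${\mathbb C}[t,y]$, and by (2.1) the symbol $y_i$ of $\partial_i$ acts as $f_i$. By section 2.3 the associated graded module is finitely generated, so the filtration is good.

The leading part of $W(\xi)$ is $\xi S_t$ when $\xi$ is homogeneous in $t$. By sections 4.3 and 4.4, the leading part of any element of ${\cal N}_\lambda$ vanishes at all points of ${\rm Spec}\,R$. Thus
$$
J\subset{\rm gr}\,{\cal W}_\lambda\subset{\rm gr}\,{\cal N}_\lambda\subset\sqrt J.
$$
By section 4.4, the support of $\sqrt J/J$ has dimension less than $m$. The same is then true of its subquotient ${\rm gr}({\cal N}_\lambda/{\cal W}_\lambda)$.

Our filtration is the Fourier transform of the filtration by order. Bernstein's inequality [13] states that the characteristic variety of a nonzero finitely generated module over the Weyl algebra in $m$ variables has dimension at least $m$. Hence ${\cal N}_\lambda/{\cal W}_\lambda=0$, which is (4.2).

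Now let $\langle p\rangle_N=0$ be a linear equation, so that $\mu_p=0$. The fibres of $f$ in $V_N$ are single orbits, so $p$ is null at every point. By (4.2) it is a Ward identity.

For a general equation, apply (1.2) repeatedly to replace each product of correlators by one correlator of the same weight. What remains is linear and splits by weight into equations of the kind just treated. This proves **B**.

## 5. Hirota equations versus non-eigenvalue models

In sections 5.1 and 5.2 we assume $d\ge2$, since the lower bound in C is empty for $d=1$.

### 5.1. Removable singularities

*Let $p\in{\cal O}_\lambda[t]$ have degree at most $r$ and not belong to ${\cal N}_\lambda$. Among the points where $p$ is not null, choose $X_0$ with $\dim H$ minimal. Then for every $H$-submodule $E_1\subset E'$, the number $\nu=\dim E_1^T$ is even and at most $2r$.*

The group $H$ is connected, so points of the slice with nonzero $E'$-component have stabilizers of smaller dimension. At these points $p$ is null. It follows that the function $Q$ of (4.4) vanishes on the support of $\mu=\mu_{p,X_0}$.

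Since $\mu$ has order at most $r$, we get $Q^{r+1}\mu=0$ [15]. So for any test function $\varphi$ supported near $y_0$, the expression $\mu(\varphi e^{-sQ})$ is a polynomial in $s$, with constant term $\mu(\varphi)$.

On the other hand, use the slice coordinates in (4.1) and integrate out all variables except $e_1$. This gives
$$
\mu(\varphi e^{-sQ})=\sum_{j=0}^rs^j\int_{E_1^T}b_j(e_1)\,e^{-s|e_1|^2}de_1,\qquad b_j\in C_c^\infty(E_1^T).
$$
As $s\to\infty$, the right side has an asymptotic expansion in the powers $s^{r-\nu/2-i}$, $i=0,1,2,\dots$. If $\nu$ is odd or exceeds $2r$, none of these exponents is a nonnegative integer. The polynomial must then vanish, so $\mu(\varphi)=0$ for all $\varphi$. This contradicts the choice of $X_0$.

### 5.2. The lower bound

Consider an equation (2.3) of fixed weight and of degree $r<(d-1)k$, in which all parts of all $\lambda$ are at least $k$. Suppose it does not follow from the linear equations. By (4.2), some $p_\lambda$ is not in ${\cal N}_\lambda$. Choose such a $\lambda$ with the smallest number $\ell$ of parts, and choose $X_0$ as in section 5.1. We apply that section twice.

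First, if $e_j\ge2$, then by (4.3) we may take $E_1\cong\mathfrak{su}(e_j)$. In this case $\nu=\sum_ie_{ij}^2-1\equiv e_j-1\pmod2$. Hence all the $e_j$ are odd.

Second, take $E_1=E'$. Let $\kappa_1$ be the sum of the products of sizes over all unordered pairs of irreducible summands lying in a common block, counted with multiplicity. Let $\kappa_2=\sum_j(e_j-1)n_j^2$. From (4.3),
$$
\nu=(d-1)\sum_i\lambda_i^2+\sum_{i,j}e_{ij}^2-\sum_jc_{jj}=(d-1)(2\kappa_1+\kappa_2)+\sum_j\Big(\sum_ie_{ij}^2-1\Big).
$$
The inequality $\nu\le2r$ therefore gives
$$
2\kappa_1+\kappa_2<2k. \tag{5.1}
$$

A reducible block contributes at least $\lambda_i-1\ge\max(k-1,1)$ to $\kappa_1$. It contributes exactly $\lambda_i-1$ only if it has two summands, of sizes $1$ and $\lambda_i-1$. So (5.1) leaves two possibilities:

- all blocks of $X_0$ are irreducible;
- one block has size $k$ and splits into two irreducible summands of sizes $1$ and $k-1$, while all other blocks are irreducible.

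Moreover, all the $e_j$ equal 1. There are at most two summands of size less than $k$, so none of them has multiplicity 3 or more. A larger summand with $e_j\ge3$ would give $\kappa_2\ge2k^2$, contrary to (5.1).

Now distribute these summands in any way into blocks of size at least $k$. Each block must contain a summand of size at least $k$, or else both small summands. So there are at most $\ell$ blocks, and there are exactly $\ell$ only for the original distribution, up to the order of the blocks.

Consider the identity $\sum_{\lambda'}\mu_{p_{\lambda'}}=0$ near $y_0=f(X_0)$. Terms with fewer than $\ell$ parts vanish by the choice of $\lambda$. For any other $\lambda'\ne\lambda$, the point $y_0$ lies outside the closed set $f(V_{\lambda'})$. Thus $\mu_{p_\lambda}=0$ near $y_0$.

The orbits over $y_0$ in $V_\lambda$ differ only by permutations of blocks of equal size. Since $p_\lambda$ is symmetric, their germs are all equal, and so each is zero. Then $p_\lambda$ is null at $X_0$, a contradiction. This proves the first half of **C**.

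For $r=0$ we can say more. Section 4.3 with $t=0$ shows that an element of ${\cal N}_\lambda$ of degree zero vanishes. Hence, *for $d\ge2$, every equation with constant coefficients follows from the trace identities alone.*

### 5.3. Equations of the lowest degree

We first lower the degree in (1.2) for the sizes $(k,1)$, by using the gauge freedom to make $X_1$ block diagonal. Let $V'\subset V_{k+1}$ be the set where $X_1=A_1\oplus x_1$, with $A_1$ of size $k$. Let $\gamma(A_1,x_1)$ denote any invariant polynomial in these two blocks.

Apply section 3.3 to $X_2,\dots,X_d$, treating the entries of $X_1$ as parameters. We obtain a $K_{k,1}$-invariant polynomial $h$ on $V'$, of degree at most $(d-1)k$ in $t$, such that
$$
\langle\gamma\rangle_{k,1}=\int_{V'}\gamma\,h\,e^{S_t}\qquad\text{for all }\gamma.
$$
For $d=1$ we simply have $h=1$. Weyl's integration formula for $X_1$ gives
$$
\int_{V'}|\det(x_1-A_1)|^2\,\gamma h\,e^{S_t}={\rm const}\int_{V_{k+1}}\widetilde{\gamma h}\;e^{S_t}.
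$$
The tilde denotes the sum over the $k+1$ eigenlines of $X_1$. Each term is evaluated on a conjugate of $X$ in which that line is the last coordinate axis.

Let $\delta$ be the squared modulus of the Vandermonde determinant of $X_1$, regarded as an element of ${\cal O}_{k+1}$. The choice of an eigenline is an unramified covering of the set $\delta\ne0$ in $V_{k+1}^{\mathbb C}$, so $\widetilde{\gamma h}$ is regular on this set. Hence $\delta^s\widetilde{\gamma h}\in{\cal O}_{k+1}[t]$ for large $s$. One value of $s$ serves all $\gamma$, because the $\gamma$ form a finite module over the invariants of $X_1$.

Put $\rho(A_1,x_1)=\delta^s|\det(x_1-A_1)|^2$. We have shown that
$$
\langle\rho\gamma\rangle_{k,1}=\langle q_\gamma\rangle_{k+1},\qquad q_\gamma\in{\cal O}_{k+1}[t],\qquad\deg_t q_\gamma\le(d-1)k. \tag{5.2}
$$

Next we eliminate the size 1. On $V_{k,1,k}$, with blocks $(A,x,B)$, consider
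$$
\Gamma=\rho(A_1,x_1)\,\rho(B_1,x_1)\,{\rm Re}({\rm Tr}A_1-{\rm Tr}B_1)=\sum_j\rho(A_1,x_1)\,\gamma_j(A_1,x_1)\,g_j(B),
$$
where the last expression is any finite separation of variables into invariants. Since $\Gamma$ is odd under the exchange of $A$ and $B$, its integral vanishes. By (5.2),
$$
\sum_j\langle q_{\gamma_j}\rangle_{k+1}\,\langle g_j\rangle_k=0. \tag{5.3}
$$
This equation is bilinear in $Z_{k+1}$ and $Z_k$, and its degree is at most $(d-1)k$.

It remains to check that $p=\sum_jq_{\gamma_j}\otimes g_j$ is not in ${\cal W}_{k+1,k}$. Choose $X_0=(A\oplus x,B)$ so that its first matrix has distinct eigenvalues, and each eigenvalue in the first block has larger real part than each one in the second. Then $\Gamma>0$ on $Y\cap V_{k,1,k}$, where $Y$ is the small neighbourhood of section 4.1.

By uniqueness of the Laplace transform, (5.2) is an identity of distributions. For fixed $B$ we may restrict it to the corresponding slice of $Y$, by a cutoff in ${\mathbb R}^m$, because $f$ separates orbits in $V_{k+1}$. Integration over $B$ then gives
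$$
\mu_{p,X_0}(\varphi)=\int_{Y\cap V_{k,1,k}}\Gamma\cdot(\varphi\circ f)\,dX.
$$
This is positive when $\varphi\ge0$ and $\varphi(y_0)>0$. So $p$ is not null at $X_0$, and (5.3) does not follow from the linear equations. This completes the proof of **C**.

## 6. Conclusion

The expectation of [1] that localization would supply nonlinear equations for non-eigenvalue models is confirmed by (1.2). The completeness of the Ward identities, which is a guiding principle in [1], also holds: together with the trace identities they give all linear equations. For $d=1$, statement B shows that the whole Toda-chain hierarchy follows from the Virasoro constraints, the trace identities and (1.2).

For $d\ge2$ the equations cannot be organized into a conventional hierarchy. Apart from consequences of the linear equations, there is no Hirota equation with constant coefficients. Nor is there a family of equations whose degree stays bounded as all the sizes grow.

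Two limitations should be stated. First, B and C concern equations that hold when all couplings vary. Special families, such as the open chain with eigenvalue potentials, satisfy further equations, and these are not classified here. Second, we have not turned (1.2) into a method for solving the models. Since the degree grows with $N$, the behaviour of these identities in the continuum limit is a separate problem.
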